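\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of the boundedness of complements]{A short proof of the boundedness of complements for generalized pairs}
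\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shokurov and of Chen, Han, He and Xie that Fano type generalized pairs with a klt $\Rr$-complement have bounded complements, with no restriction on the boundary coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Cc$.

Complements (Definition \ref{defn:comp}) first appeared in Shokurov's work on threefold flips \cite{Sho92}, and the basic problem about them is to bound their indices. For Fano type varieties and hyperstandard coefficients this was solved by Birkar \cite{Bir19}, after work of Prokhorov and Shokurov \cite{PS01,PS09}. The result was extended to relative generalized pairs in \cite{FM20}, and to DCC sets of real coefficients in \cite{HLS19,Che23}. In all these results the bound depends on a coefficient set fixed in advance.

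Shokurov \cite{Sho20} removed this dependence. Chen, Han, He and Xie \cite{CHHX25} shortened his argument and carried it out for generalized pairs (g-pairs). The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[cf.\ {\cite[Theorem 1.1]{CHHX25}}]\label{thm:main}
For integers $d\ge0$ and $p\ge1$ there is an integer $N(d,p)$ with the following property.

Let $(X/Z\ni z,B+\bM)$ be a g-pair with $\dim X\le d$, where $X$ is of Fano type over $Z$ and $p\bM$ is b-Cartier. If it admits an $\Rr$-complement that is klt over a neighborhood of $z$, then it admits an $n$-complement for some positive multiple $n<N(d,p)$ of $p$.
\end{thm}

The klt hypothesis cannot be dropped \cite[Example 11]{Sho20}. An lc version, for boundaries whose rational coefficients satisfy the DCC, has recently been deduced from Theorem \ref{thm:main} by Chen \cite{Che26}.

The proof in \cite{CHHX25}, which is the shortest we know of, passes through four boundedness theorems: for exceptional, semi-exceptional, generic klt type and klt type g-pairs. Three of these have their own induction on the dimension. Two require a tower of hyperstandard sets and a comparison of the Iitaka fibrations along the tower. The exceptional case rests on the theory of complements with real DCC coefficients, and on the constancy of the monoid of effective divisors in Fano type families \cite[Theorem 1.2]{CHHX25}. That constancy is proved using Picard groups in families and the deformation invariance of log plurigenera.

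The proof below is a single induction and uses none of these steps. Apart from the standard tools of the minimal model program, it has three inputs, all already present in Shokurov's method: bounded complements for a \emph{fixed denominator} (Theorem \ref{thm:birkar}), the BAB theorem (Theorem \ref{thm:bab}), and the canonical bundle formula (Theorem \ref{thm:cbf}). The exceptional case is replaced by the following non-vanishing statement.

\begin{thm}\label{thm:nv}
For positive integers $d$ and $p$ there is an integer $N'(d,p)$ with the following property.

Let $X$ be a $\Qq$-factorial projective variety of Fano type of dimension $d$. Let $(X,B+\bM)$ and $(X,\Delta+\bM)$ be klt g-pairs such that $p\bM$ is b-Cartier,
$$K_X+B+\bM_X\sim_\Qq0,\quad\text{and}\quad p(K_X+\Delta+\bM_X)\sim0.$$
Then $|n\Delta-\lf(n+1)B\rf|\neq\emptyset$ for some positive multiple $n<N'(d,p)$ of $p$.
\end{thm}

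\medskip

\noindent\textbf{Sketch of the proof.}
Let $\bM=0$ for simplicity, and write $\lf B\rf_m:=\frac1m\lf mB\rf$. We may assume that $(X,B)$ is klt and $K_X+B\sim_\Qq0$. The $n$-complements of $B$ depend only on $\lf B\rf_{n+1}$, so we fix $m$ divisible by $n+1$ for every index $n$ that is needed in lower dimension.

Suppose that $B-\lf B\rf_m$ is not big. After an MMP it defines a fibration over some $T$, and the moduli part on $T$ has index bounded in terms of $m$. The divisor $B-\lf B\rf_m$ is then pulled back from $T$. So we can apply induction to the Calabi--Yau structure on $T$ induced by \emph{$B$ itself}, instead of by an approximation of $B$. The result lifts to a complement of $B$, however large its index is compared with $m$. This is the first simplification, and it is why no tower is needed.

Suppose that $B-\lf B\rf_m$ is big and some $C\ge\lf B\rf_m$ with $K_X+C\sim_\Qq0$ is not lc. Then we extend a complement from a divisor, as usual.

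In the remaining case every such $C$ is lc. We take a complement $\Delta\ge\lf B\rf_{m'}$ of bounded index, for one suitable multiple $m'$ of $m$. If $\Delta$ is not klt, the fibration argument applies to a dlt model of $\Delta$. If $\Delta$ is klt, Theorem \ref{thm:nv} gives the complement.

The second simplification is the proof of Theorem \ref{thm:nv}. A sequence of counterexamples $(X_i,B_i)$ has a limit variety $X_\infty$ of Fano type. Components of $B_i$ whose coefficients tend to zero eventually do not appear in $\lf(n+1)B_i\rf$, for any fixed $n$. The other components have bounded degree, so they have limits on $X_\infty$. Dirichlet's theorem on the single variety $X_\infty$ gives a section, which spreads out to the $X_i$. The monoids of effective divisors of the $X_i$ never have to be compared.

Much of the rest is inherited. The plan of obtaining complements from bounded varieties, from divisors and from bases of fibrations is Shokurov's. Extension from a divisor goes back to \cite{Sho92,PS01}, and our version (Lemma \ref{lem:plt} and Proposition \ref{prop:ext}) follows \cite[Proposition 3.5 and Section 7]{CHHX25}. Proposition \ref{prop:index} adapts \cite[Proposition 6.3]{Bir19}, and the last computation in Proposition \ref{prop:fib} is a form of \cite[Proposition 3.7]{CHHX25}. Replacing prime divisors by generators of a monoid, as in Proposition \ref{prop:one}, is an idea from \cite{Sho20} that is also used in \cite[Section 5]{CHHX25}. Limits of the kind we use were applied to lc thresholds by de Fernex--Musta\c{t}\u{a} and Koll\'ar \cite{dFM09,Kol08}. For the Fano type property of generic fibers, compare \cite{HX15,CLZ25}. No result of \cite{Sho20} or \cite{CHHX25} is assumed.

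\medskip

\noindent\textbf{Structure of the paper.}
Section \ref{sec:prelim} fixes the notation and lists standard results. Section \ref{sec:adj} contains the two ways of lifting complements from lower dimension. Section \ref{sec:monoid} treats non-vanishing on one variety. Theorems \ref{thm:nv} and \ref{thm:main} are proved in Sections \ref{sec:nv} and \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of \cite{KM98,BCHM10,BZ16}.

\subsection{Arithmetic of coefficients}

For a real number $b$ and a positive integer $m$, put $\lf b\rf_m:=\frac1m\lf mb\rf$. We apply this to divisors coefficientwise. If $k\mid m$, then $\lf b\rf_k\le\lf b\rf_m$ and $\lf\lf b\rf_m\rf_k=\lf b\rf_k$.

\begin{lem}\label{lem:round}
Let $n$ be a positive integer, $b\in\Rr$ and $b^+\in\frac1n\Zz$.
\begin{enumerate}
\item $nb^+\ge\lf(n+1)b\rf$ if and only if $n(1-b^+)<(n+1)(1-b)$.
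\item If $0\le b\le1$, then $nb^+\ge n\lf b\rf+\lf(n+1)\{b\}\rf$ if and only if $b^+\ge\lf b\rf_{n+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (1) say that $nb^++1>(n+1)b$. Part (2) is clear for $b=1$. For $b<1$, the integer $k=\lf(n+1)b\rf$ lies in $[0,n]$, so $\lceil\frac{nk}{n+1}\rceil=k$.
\end{proof}

\subsection{Generalized pairs and Calabi--Yau divisors}

A \emph{g-pair} $(X/Z,B+\bM)$ is given by a projective morphism $X\to Z$ of normal quasi-projective varieties, an $\Rr$-divisor $B\ge0$, and a b-divisor $\bM$ that descends to a divisor nef over $Z$ on some model, such that $K_X+B+\bM_X$ is $\Rr$-Cartier. We always choose log resolutions $f\colon W\to X$ so that $\bM$ descends to $W$. We write
$$K_W+B_W+\bM_W=f^*(K_X+B+\bM_X),\qquad a(E,B):=1-\mult_EB_W,$$
and use this notation also when $B$ is not effective. When $\bM$ is understood, we call $B$ lc, klt or dlt if the g-pair is so. We call $B$ \emph{plt} if $\lf B\rf$ is a prime divisor of coefficient one and all other prime divisors over $X$ have positive log discrepancy. If $X$ is $\Qq$-factorial, then $f^*\bM_X\ge\bM_W$ by the negativity lemma, so dropping $\bM$ does not decrease log discrepancies.

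The following conventions are in force unless we say otherwise. Divisors have rational coefficients, except in Theorem \ref{thm:main}, in the definition of complements and in Section \ref{sec:monoid}. The relation $D\sim D'$ means that $D-D'$ is principal. We work near the fiber over a closed point $z\in Z$, and we shrink $Z$ to affine neighborhoods of $z$ without comment. In particular, all divisors under consideration have centers meeting that fiber. The words ample, nef and big are relative to $Z$. The base $Z$ may be a point.

\begin{defn}
Fix $\bM$. A $\Qq$-divisor $C\ge0$ on $X$ is a \emph{CY divisor} if $K_X+C+\bM_X\sim_\Qq0$. No condition is imposed on its singularities. It \emph{has index $n$} if $n\bM$ is b-Cartier and $n(K_X+C+\bM_X)\sim0$; here $n$ need not be minimal. In that case every $a(E,C)$ lies in $\frac1n\Zz$.
\end{defn}

Suppose that $K_X+C+\bM_X\sim_\Qq0$, and let $X'$ be a normal birational model of $X$, projective over $Z$. The \emph{crepant transform} of $C$ on $X'$ is $\sum_{E\subset X'}(1-a(E,C))E$. It satisfies the same linear equivalences as $C$ and has the same log discrepancies. If $X\dashrightarrow X'$ extracts no divisor, it is the pushforward of $C$.

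\subsection{Fano type varieties}

Given a contraction $X\to Z$, the variety $X$ is \emph{of Fano type} over $Z$ if there is a klt pair $(X,\Theta)$ with $-(K_X+\Theta)$ nef and big. We recall four standard facts; see \cite[Corollaries 1.3.2 and 1.4.3]{BCHM10}, \cite[Section 4]{BZ16} and \cite[2.13]{Bir19}.

\begin{itemize}
\item[(F1)] If $(X/Z,B+\bM)$ is klt and $-(K_X+B+\bM_X)$ is nef and big, then $X$ is of Fano type. The same holds if $X$ is $\Qq$-factorial and carries a big klt CY divisor.
\item[(F2)] A klt g-pair has only finitely many exceptional divisors with log discrepancy at most one. Any set of them is the set of exceptional divisors of a $\Qq$-factorial model $Y\to X$.
\item[(F3)] An lc g-pair has a $\Qq$-factorial dlt modification, which extracts only lc places. If $C$ is dlt, then no lc center of $C$ lies in $\Supp\{C\}$.
\item[(F4)] Let $X$ be of Fano type and let $C$ be an lc CY divisor. Any finite set of exceptional lc places of $C$ is the set of exceptional divisors of a $\Qq$-factorial model $Y\to X$, and every such $Y$ is of Fano type.
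\end{itemize}
For (F4), apply (F2) and (F1) to $(X,(1-\epsilon)C+\epsilon\Theta+(1-\epsilon)\bM)$ with $0<\epsilon\ll1$.

\begin{lem}\label{lem:mmp}
Let $X$ be $\Qq$-factorial and of Fano type over $Z$. Let $\Gamma\ge0$, and assume that some CY divisor is $\ge\Gamma$. Then a $-(K_X+\Gamma+\bM_X)$-MMP ends with a $\Qq$-factorial Fano type model $X'$ on which $-(K_{X'}+\Gamma'+\bM_{X'})$ is semi-ample, where $\Gamma'$ is the pushforward of $\Gamma$. Moreover:
\begin{enumerate}
\item $a(E,\Gamma')\le a(E,\Gamma)$ for all $E$, with strict inequality if $E\subset X$ is contracted;
\item the crepant transform on $X$ of a CY divisor $\ge\Gamma'$ is a CY divisor $\ge\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
The MMP exists and ends with a semi-ample model by \cite{BCHM10}. The negativity lemma gives (1), and (2) follows by applying (1) to the prime divisors on $X$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.1]{Bir21}}]\label{thm:bab}
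Fix $d$ and $\epsilon>0$. The projective varieties $X$ of dimension $d$ that carry an $\epsilon$-lc pair $(X,\Theta)$ with $-(K_X+\Theta)$ nef and big form a bounded family.
\end{thm}

When $\Theta=0$, the Cartier index of $K_X$ is then bounded \cite[Lemma 2.24]{Bir19}. By effective base point freeness \cite[Theorem 1.1]{Kol93}, the system $|-lK_X|$ is therefore free for some $l\ge2$ depending only on $d$ and $\epsilon$.

\subsection{Complements}

\begin{defn}\label{defn:comp}
Let $(X/Z\ni z,B+\bM)$ and $(X/Z\ni z,B^++\bM)$ be g-pairs, the second of which is lc. We call $B^+$ an \emph{$\Rr$-complement} of $B$ if $B^+\ge B$ and $K_X+B^++\bM_X\sim_\Rr0$. We call $B^+$ an \emph{$n$-complement} of $B$ if $n\bM$ is b-Cartier,
$$n(K_X+B^++\bM_X)\sim0,\quad\text{and}\quad nB^+\ge n\lf B\rf+\lf(n+1)\{B\}\rf.$$
All conditions are imposed over a neighborhood of $z$.
\end{defn}

For $B$ with coefficients in $[0,1]$, Lemma \ref{lem:round}(2) says that \emph{an $n$-complement of $B$ is the same thing as an lc CY divisor $B^+\ge\lf B\rf_{n+1}$ of index $n$}. The next lemma is an immediate consequence.

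\begin{lem}\label{lem:push}
Let $f\colon Y\to X$ be a projective birational morphism, and let $B$ on $X$ and $C$ on $Y$ have real coefficients in $[0,1]$. If $f_*C\ge\lf B\rf_m$ and $n+1\mid m$, then the pushforward of an $n$-complement of $C$ is an $n$-complement of $B$.\qed
\end{lem}

The only result on the boundedness of complements that we assume is the following.

\begin{thm}[{\cite[Theorem 1.10]{Bir19}, \cite[Theorem 1.2]{FM20}; see also \cite{Che23}}]\label{thm:birkar}
For positive integers $d$ and $p$ there is a positive multiple $r(d,p)$ of $p$ with the following property.

Let $(X/Z,\Gamma+\bM)$ be an lc g-pair of dimension $d$ with $X$ of Fano type over $Z$. Assume that $p\Gamma$ is integral, $p\bM$ is b-Cartier, and $-(K_X+\Gamma+\bM_X)$ is nef. Then over a neighborhood of any point of $Z$, closed or not, there is an lc CY divisor $\Delta\ge\Gamma$ of index $r(d,p)$.
\end{thm}

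\begin{rem}\label{rem:birkar}
If $X$ is $\Qq$-factorial, the nefness assumption may be replaced by the existence of an lc CY divisor $C\ge\Gamma$. Indeed, on the model of Lemma \ref{lem:mmp} the pushforward of $C$ is lc, so $\Gamma'$ is lc. We apply the theorem there and use Lemma \ref{lem:mmp}(2).
\end{rem}

\section{Adjunction}\label{sec:adj}

\subsection{Divisorial adjunction}

Let $(Y/Z,\Lambda+\bM)$ be a g-pair, and let $S$ be a normal prime divisor with coefficient one in $\Lambda$. Let $S_W$ be the strict transform of $S$ on a log resolution $g\colon W\to Y$. Put $\Lambda_{S_W}:=(\Lambda_W-S_W)|_{S_W}$, and let $\Lambda_S$ be its pushforward to $S$. If $p\bM$ is b-Cartier, restricting the line bundle $\Oo_W(p\bM_W)$ to $S_W$ defines a nef b-divisor $\bM^S$ with $p\bM^S$ b-Cartier. This gives a g-pair $(S/Z,\Lambda_S+\bM^S)$ whose crepant pullback to $S_W$ is $\Lambda_{S_W}$ \cite[Definition 4.7 and Remark 4.8]{BZ16}.

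Suppose that $Y$ is $\Qq$-factorial and $\Lambda$ is plt with $\lf\Lambda\rf=S$. Then $(Y,S)$ is plt, so $S$ is automatically normal. For a prime divisor $E\subset S$, the different of $(Y,S)$ has coefficient $1-\frac1l$ along $E$ for some positive integer $l$, and $l$ times any Weil divisor on $Y$ is Cartier at the generic point of $E$ \cite[Proposition 3.9]{Sho92}. The other contributions to $\mult_E\Lambda_S$ come from the effective divisors $g^*\bM_Y-\bM_W$ and $\Lambda-S$. So if $n\bM$ is b-Cartier and $(n+1)\Lambda$ is integral, then
\begin{equation}\label{eq:diff}
a(E,\Lambda_S)=\frac1l\Big(1-\frac jn-\frac k{n+1}\Big)\quad\text{for some }j,k\in\Zz_{\ge0}.
\end{equation}

We need the following form of the Koll\'ar--Shokurov connectedness principle.

\begin{lem}\label{lem:conn}
Let $\pi\colon Y\to Z$ be a contraction, and let $(Y/Z,\Lambda+\bM)$ be a g-pair with $-(K_Y+\Lambda+\bM_Y)$ nef and big. Let $S$ be a normal prime divisor with coefficient one in $\Lambda$, such that $z\in\pi(S)$ and $\Lambda_S$ is klt. Then, over a neighborhood of $z$, the divisor $\Lambda$ is plt and $S\to\pi(S)$ is a contraction.
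\end{lem}
\begin{proof}
Let $h\colon W\to Z$ be the morphism from a log resolution. Write $\lf\Lambda_W\rf=S_W+R-F$, where $R,F\ge0$ have no common component. Then $F$ is exceptional over $Y$, and $R\cap S_W=\emptyset$ because $\Lambda_S$ is klt. Kawamata--Viehweg vanishing gives $R^1h_*\Oo_W(-\lf\Lambda_W\rf)=0$. Hence
$$\Oo_Z=h_*\Oo_W(F)\longrightarrow h_*\Oo_{S_W}(F)\oplus h_*\Oo_R(F)$$
is surjective. The two summands contain $h_*\Oo_{S_W}$ and $h_*\Oo_R$, and a cyclic module over a local ring is indecomposable. So $z\notin h(R)$, and $\Lambda$ is plt. The surjection onto the first summand factors through $h_*\Oo_{S_W}=\pi_*\Oo_S$, so $\pi_*\Oo_S=\Oo_{\pi(S)}$.
\end{proof}

The next lemma is the usual tie-breaking.

\begin{lem}\label{lem:plt}
Let $X$ be $\Qq$-factorial and of Fano type over $Z$, and let $D\ge0$. Let $B,C\ge D$ be CY divisors such that $B$ is klt, $B-D$ is big, and $C$ is not lc. Then there are a $\Qq$-factorial Fano type model $f\colon Y\to X$ and a plt divisor $\Gamma$ on $Y$ such that $-(K_Y+\Gamma+\bM_Y)$ is ample and $f_*\Gamma\ge D$.
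\end{lem}
\begin{proof}
Write $B-D\sim_\Qq A+R$ with $A$ ample and $R\ge0$. For small $\epsilon>0$, the divisor $\Theta:=D+(1-\epsilon)(B-D)+\epsilon R$ is klt and $-(K_X+\Theta+\bM_X)$ is ample. Let $W$ be a log resolution of $(X,\Theta+C)$. Since $X$ is $\Qq$-factorial, some effective exceptional divisor on $W$ is anti-ample over $X$. Adding a small multiple of it to $\Theta_W$ gives a divisor $\Omega_0$ with coefficients $<1$ such that $-(K_W+\Omega_0+\bM_W)$ is ample.

Let $s\in(0,1)$ be the least number for which $\Omega:=(1-s)\Omega_0+sC_W$ has a coefficient equal to one. After a small general increase of $\Omega_0$ along the components of $C_W$, this happens for a single component $S$. The divisor $H:=-(K_W+\Omega+\bM_W)$ is ample, and the pushforward of $\Omega$ to $X$ is $\ge D$.

Adding a general member of $|H|_\Qq$ to $\Omega$ and pushing forward shows that $S$ is an lc place of an lc CY divisor on $X$. By (F4) there is a model $Y\to X$ extracting only $S$; we take $Y=X$ if $S$ is a divisor on $X$. Choose an ample divisor $A_Y\ge0$ on $Y$ not containing $S$, and let $A_W$ be its strict transform on $W$. Take $\delta>0$ small and $H'\in|H-\delta A_W|_\Qq$ general. Then $S$ is the only divisor with non-positive log discrepancy for $\Omega+H'+\delta A_W$. Let $\Gamma\ge0$ be the pushforward of $\Omega+H'$ to $Y$. Then $\Gamma+\delta A_Y$ is a plt CY divisor, so $\Gamma$ is as required.
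\end{proof}

\subsection{Canonical bundle formula}

Let $\phi\colon Y\to T$ be a contraction over $Z$. A rational function on $Y$ whose divisor is vertical comes from $T$. Therefore a vertical divisor $D\sim_{\Qq,T}0$ is the pullback of a $\Qq$-Cartier divisor on $T$, and the latter is principal if $D$ is.

Let $(Y/Z,\Gamma+\bM)$ be an lc g-pair with $K_Y+\Gamma+\bM_Y\sim_\Qq\phi^*L$. If a prime divisor $E$ over $Y$ does not dominate $T$, then $\ord_E|_{\Cc(T)}=e_E\ord_Q$ for a prime divisor $Q$ over $T$ and a positive integer $e_E$. We then say that $E$ \emph{lies over} $Q$. Put
$$\lambda_Q:=\min\{a(E,\Gamma)/e_E\mid E\text{ lies over }Q\}.$$
This is the lc threshold of the pullback of $Q$ over the generic point of $Q$. On a birational model $T'\to T$, with $L'$ the pullback of $L$, the discriminant and moduli parts are
$$\Gamma_{T'}:=\sum_{Q\subset T'}(1-\lambda_Q)Q,\qquad\bN_{T'}:=L'-K_{T'}-\Gamma_{T'}.$$

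\begin{thm}[{\cite{Fil20}, \cite[Theorem 2.20]{FS23}}]\label{thm:cbf}
The b-divisor $\bN$ descends on some model to a $\Qq$-Cartier divisor that is nef over $Z$.
\end{thm}

Thus $(T/Z,\Gamma_T+\bN)$ is a g-pair with $a(Q,\Gamma_T)=\lambda_Q$. For every $\Qq$-Cartier divisor $D$ on $T$ and every $E$ lying over $Q$, we get
\begin{equation}\label{eq:cbf}
a(E,\Gamma+\phi^*D)=\rho_E+e_E\,a(Q,\Gamma_T+D),\qquad\rho_E:=a(E,\Gamma)-e_E\lambda_Q\ge0.
\end{equation}
Over each $Q$ there is some $E$ with $\rho_E=0$.

The following bound is known, cf.\ \cite[Proposition 6.3]{Bir19}, \cite[Theorem 1.5]{FM20} and \cite[Proposition 3.4]{CHHX25}. We include a proof in the generality that we need.

\begin{prop}\label{prop:index}
Assume in addition that $Y$ has dimension $d$ and is of Fano type over $Z$, that $p\Gamma$ is integral, and that $p\bM$ is b-Cartier. Let $r:=r(d,p)$. Then $L$ can be chosen so that $r(K_Y+\Gamma+\bM_Y)\sim r\phi^*L$ and $r\bN$ is b-Cartier.
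\end{prop}
\begin{proof}
Apply Theorem \ref{thm:birkar} over the generic point of $T$. The resulting divisor agrees with $\Gamma$ on the generic fiber. So $r(K_Y+\Gamma+\bM_Y)$ is linearly equivalent to a vertical divisor, which we write as $r\phi^*L$. Let $T'$ be a smooth model to which $\bN$ descends, and let $Q\subset T'$ be a prime divisor. It suffices to show that $r(L'+\lambda_QQ)$ is principal near the generic point of $Q$. We shrink $T'$ freely around that point.

Choose a klt pair $(Y,\Theta)$ with $\Theta$ big and $K_Y+\Theta\sim_\Qq0$. Take a log resolution $W$ of $(Y,\Gamma+\Theta)$ that maps to $T'$, and let $F$ be the pullback of $Q$. We may assume that $F$, $\Gamma_W$, $\Theta_W$ and the exceptional divisors together have simple normal crossing support, and that their vertical components all lie in $F$. Then $\Lambda:=\Gamma_W+\lambda_QF$ has coefficients $\le1$, with equality along some component of $F$.

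Let $\Sigma$ be the union of the horizontal exceptional divisors of $W\to Y$ and of the components of $F$ that have coefficient $<1$ in $\Lambda$. For small $\epsilon>0$, the coefficients of $(1-\epsilon)\Lambda+\epsilon\Theta_W$ are $<1$, and they are $\ge0$ outside $\Sigma$. Choose $R\ge0$ with support $\Sigma$ so that
$$\Omega:=(1-\epsilon)\Lambda+\epsilon\Theta_W+R$$
has coefficients in $(0,1)$ along $\Sigma$. Then $(W/T',\Omega+(1-\epsilon)\bM)$ is klt, $\Omega$ is big over $T'$, and
$$K_W+\Omega+(1-\epsilon)\bM_W\sim_{\Qq,T'}R.$$

By \cite{BCHM10} (see \cite[Lemma 4.4]{BZ16}), an MMP for this g-pair over $T'$ ends with a model $V$ on which the pushforward $R_V$ is semi-ample over $T'$. Only components of $R$ are contracted. On the generic fiber $R$ is exceptional, so $R_V$ is vertical. Being semi-ample, it is then a multiple of the pullback of $Q$, after shrinking $T'$. But some component of $F$ is not in $\Sigma$, so $R_V=0$. Hence all components of $\Sigma$ are contracted, and $V$ is of Fano type over $T'$ by (F1).

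The pushforward $\Lambda_V$ is therefore an lc CY divisor over $T'$ such that $p\Lambda_V$ is integral and every divisor on $V$ over $Q$ has coefficient one. Over the generic point of $Q$, no other lc CY divisor is $\ge\Lambda_V$. So Theorem \ref{thm:birkar} gives $r(K_V+\Lambda_V+\bM_V)\sim0$ there. This divisor is linearly equivalent to the pullback of $r(L'+\lambda_QQ)$, which proves the claim.
\end{proof}

\subsection{Lifting complements}

In this subsection we fix $d\ge1$ and \emph{assume Theorem \ref{thm:main} in dimension at most $d-1$}. We use the assumption in the following form.

\begin{lem}\label{lem:ind}
Let $T\to Z$ be a contraction with $\dim T<d$. Let $(T/Z,\Gamma+\bM)$ be a g-pair with $p\bM$ b-Cartier and $-(K_T+\Gamma+\bM_T)$ ample, and let $C\ge\Gamma$ be a klt CY divisor. Then there is an lc CY divisor $C^+$ of index $n$, with $p\mid n$ and $n<N(d-1,p)$, such that
$$n\,a(E,C^+)<(n+1)\,a(E,C)$$
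for every prime divisor $E$ over $T$ with $a(E,\Gamma)\le1$.
\end{lem}
\begin{proof}
By (F2) there is a model $\tilde T\to T$ whose prime divisors are exactly those with $a(E,\Gamma)\le1$. The crepant pullback of $\Gamma$ is effective, so $\tilde T$ is of Fano type by (F1). The crepant pullback of $C$ is a klt CY divisor, so it has an $n$-complement with $n$ as stated. Let $C^+$ be the pushforward of this complement. The inequality is Lemma \ref{lem:round}(1).
\end{proof}

\begin{prop}\label{prop:ext}
Let $Y$ be $\Qq$-factorial of dimension $d$ and of Fano type over $Z$, and let $p\bM$ be b-Cartier. Let $\Gamma$ be plt with $-(K_Y+\Gamma+\bM_Y)$ ample. Then $\Gamma$ has an $n$-complement with $p\mid n$ and $n<N(d-1,p)$.
\end{prop}
\begin{proof}
\textbf{Step 1.} We choose $n$ and pass to a model adapted to it.

Let $S:=\lf\Gamma\rf$. By Lemma \ref{lem:conn}, the map from $S$ to its image in $Z$ is a contraction. Apply Lemma \ref{lem:ind} to $\Gamma_S$ and any klt CY divisor $\ge\Gamma_S$. We get $n$ and an lc CY divisor $\Delta$ of index $n$ on $S$ such that
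\begin{equation}\label{eq:onS}
n\,a(E,\Delta)<(n+1)\,a(E,\Gamma_S)\quad\text{whenever }a(E,\Gamma_S)\le1.
\end{equation}

Apply Lemma \ref{lem:mmp} to $\lf\Gamma\rf_{n+1}$. Let $Y'$ be the resulting model, and let $\Lambda$ be the pushforward of $\lf\Gamma\rf_{n+1}$. Then $-(K_{Y'}+\Lambda+\bM_{Y'})$ is nef and big. By Lemma \ref{lem:mmp}(2), it suffices to find an lc CY divisor $\Lambda^+\ge\Lambda$ of index $n$ on $Y'$.

Let $W$ be a common log resolution. The divisor $\Gamma_W-\Lambda_W$ is anti-nef over $Y'$ and has effective pushforward to $Y'$. So $\Gamma_W\ge\Lambda_W$ by the negativity lemma. Together with Lemma \ref{lem:mmp}(1), this shows that $S$ is not contracted and that $\Lambda$ is plt. Write $S':=\lf\Lambda\rf$.

\smallskip

\textbf{Step 2.} We compare $\Delta$ with $\Lambda_{S'}$.

Let $E\subset S'$ be a prime divisor. Then $a(E,\Gamma_S)\le a(E,\Lambda_{S'})\le1$. By \eqref{eq:onS} and \eqref{eq:diff}, the integer $ln\,a(E,\Delta)$ is less than $n+1-j-k$. Hence
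$$a(E,\Delta)\le\frac1l\Big(1-\frac jn-\frac kn\Big)\le a(E,\Lambda_{S'}).$$
So the crepant transform of $\Delta$ on $S'$ is $\ge\Lambda_{S'}$, and pulling back gives $\Delta_{S_W}\ge\Lambda_{S_W}$. The coefficients of $\Lambda_{S_W}$ are $<1$, so Lemma \ref{lem:round}(1) yields
$$R_S:=n\Delta_{S_W}-\lf(n+1)\Lambda_{S_W}\rf\ge0.$$

\smallskip

\textbf{Step 3.} We extend $R_S$.

Put $D:=\lf(n+1)(\Lambda_W-S_W)\rf$ and $L:=-n(K_W+S_W+\bM_W)-D$. Then $L|_{S_W}\sim R_S$, and
$$L-S_W=K_W+\{(n+1)\Lambda_W\}+\bM_W-(n+1)(K_W+\Lambda_W+\bM_W).$$
Since $Z$ is affine, Kawamata--Viehweg vanishing gives $H^1(W,L-S_W)=0$. So $R_S$ is the restriction of some $R\in|L|$.

Let $\Lambda^+$ be the pushforward of $S_W+\frac1n(D+R)$ to $Y'$. It is a CY divisor of index $n$. It satisfies $\Lambda^+\ge\Lambda$ because $(n+1)\Lambda$ is integral, and $\Lambda^+_{S_W}=\Delta_{S_W}$. For rational $0<s<1$, Lemma \ref{lem:conn} applies to $s\Lambda^++(1-s)\Lambda$ and shows that it is plt. Letting $s\to1$ on a fixed log resolution, we see that $\Lambda^+$ is lc.
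\end{proof}

In the next proposition no relation is required between $m$ and $n+1$. This is the point that shortens the induction.

\begin{prop}\label{prop:fib}
Let $p$ and $m$ be positive integers, and put $r:=r(d,pm)$. Let $Y$ be $\Qq$-factorial of dimension $d$ and of Fano type over $Z$, and let $p\bM$ be b-Cartier. Let $C$ be a CY divisor such that $C-\lf C\rf_m$ is not big. Assume that either
\begin{enumerate}
\item $C$ is klt, or
\item $C$ is dlt and every CY divisor $\ge\lf C\rf_m$ is lc.
\end{enumerate}
Then $C$ has an $n$-complement with $r\mid n$ and $n<N(d-1,r)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:mmp} to $\Gamma:=\lf C\rf_m$, and denote pushforwards to the resulting model $Y'$ by a prime. The semi-ample divisor $C'-\Gamma'$ defines a contraction $\phi\colon Y'\to T$ over $Z$ with $\dim T<d$; here $T$ may be a point. Since $C'-\Gamma'$ is effective, it is vertical, and it equals $\phi^*G$ for an ample divisor $G\ge0$. Proposition \ref{prop:index}, applied to $\Gamma'$, gives a g-pair $(T/Z,\Gamma_T+\bN)$ with $r\bN$ b-Cartier and
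\begin{equation}\label{eq:lin}
r(K_{Y'}+\Gamma'+\bM_{Y'})\sim r\phi^*(K_T+\Gamma_T+\bN_T).
\end{equation}
Then $C_T:=\Gamma_T+G$ is a CY divisor with respect to $\bN$.

We claim that $C_T$ is klt. Otherwise, by \eqref{eq:cbf}, some lc place $E$ of $C$ lies over a prime divisor $Q$ over $T$. Then we are in case (2). By (F3) and Lemma \ref{lem:mmp}(1) we have $a(E,\Gamma')\le a(E,\Gamma)=0$. Choose $0\le G^*\sim_\Qq G$ containing the center of $Q$. The CY divisor $\Gamma'+\phi^*G^*$ has negative log discrepancy at $E$, and its crepant transform on $Y$ is $\ge\Gamma$. This contradicts (2).

Apply Lemma \ref{lem:ind} to $\Gamma_T\le C_T$, with $r$ in place of $p$, to get $n$ and $C_T^+$. Let $C^+$ be the crepant transform on $Y$ of $\Gamma'+\phi^*(C_T^+-\Gamma_T)$. By \eqref{eq:lin} we have $n(K_Y+C^++\bM_Y)\sim0$. If a prime divisor $E$ over $Y$ dominates $T$, then $a(E,C^+)=a(E,C)$. If $E$ lies over $Q$, then \eqref{eq:cbf} gives
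$$a(E,C^+)=\rho_E+e_E\,a(Q,C_T^+),\qquad a(E,C)=\rho_E+e_E\,a(Q,C_T).$$
In particular, all log discrepancies of $C^+$ are non-negative.

It remains to check that $C^+\ge\lf C\rf_{n+1}$ along each prime divisor $E\subset Y$. This is clear if $E$ dominates $T$. If $E$ lies over $Q$, then
$$a(Q,\Gamma_T)\le a(E,\Gamma')\le a(E,\Gamma)\le1,$$
so $n\,a(Q,C_T^+)<(n+1)\,a(Q,C_T)$. Since $\rho_E\ge0$, it follows that $n\,a(E,C^+)<(n+1)\,a(E,C)$. Since also $a(E,C)>0$, Lemma \ref{lem:round} gives the required inequality.
\end{proof}

\section{Effective Weil divisors on one variety}\label{sec:monoid}

For a normal projective variety $X$, let $\Eff(X)\subseteq\Cl(X)$ be the monoid of classes of effective integral Weil divisors. Let $\Eff(X)_\Rr$ be the cone that it spans in $\Cl(X)\otimes\Rr$. The following fact is well known.

\begin{lem}\label{lem:fg}
If $X$ is a $\Qq$-factorial projective variety of Fano type, then the group $\Cl(X)$ and the monoid $\Eff(X)$ are finitely generated.
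\end{lem}
\begin{proof}
A resolution of $X$ has irregularity zero, so $\Cl(X)$ is finitely generated. Since $X$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM10}, the cone $\Eff(X)_\Rr$ is spanned by a finitely generated submonoid $\Sigma_0\subseteq\Eff(X)$ \cite[Proposition 1.11]{HK00}. The preimage $\Sigma$ of this cone in $\Cl(X)$ is a finite union of translates of $\Sigma_0$. So $\Zz[\Sigma]$ is a finite module over the Noetherian ring $\Zz[\Sigma_0]$, and so is its submodule $\Zz[\Eff(X)]$.
\end{proof}

\begin{prop}\label{prop:one}
Let $X$ be a normal projective variety with $\Cl(X)$ and $\Eff(X)$ finitely generated, and let $\Delta$ be a divisor with $p\Delta$ integral. Let $P_1,P_2,\dots$ be a finite or infinite sequence of prime divisors, and let $b_k\in(0,1]$. Assume that the class of $\Delta-\sum_{k\le s}b_kP_k$ lies in $\Eff(X)_\Rr$ for every $s\ge0$. Then there is a positive multiple $n$ of $p$ such that
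$$\Big|\,n\Delta-\sum_k\min\{n,\lf(n+1)b_k\rf\}\,P_k\,\Big|\neq\emptyset.$$
\end{prop}
\begin{proof}
Fix a projective embedding. We have $\sum b_k\deg P_k\le\deg\Delta$, so the sum in the statement is finite. Let $G_1,\dots,G_t$ be prime divisors generating $\Eff(X)$. Write $P_k\sim\sum_ja_{kj}G_j$ with integers $0\le a_{kj}\le\deg P_k$. Choose $s$ so large that
$$v_j:=\sum_{k>s}b_ka_{kj}<1\quad\text{for all }j.$$
The cone $\Eff(X)_\Rr$ is closed, so there are real numbers $w_j\ge0$ with
$$\Delta\sim_\Rr\sum_{k\le s}b_kP_k+\sum_jv_jG_j+\sum_jw_jG_j.$$
Write the right-hand side as a finite sum $\sum x_\alpha D_\alpha$, \emph{without collecting terms}.

Let $\delta>0$ be small. By Dirichlet's theorem, there are a positive multiple $n_0$ of $p$ and integers $y_\alpha$ with $|n_0x_\alpha-y_\alpha|<\delta$. The image of $n_0\Delta-\sum y_\alpha D_\alpha$ in $\Cl(X)\otimes\Rr$ is a lattice point close to zero, so it is zero. Let $\tau$ be the order of the torsion subgroup of $\Cl(X)$, and put $n:=\tau n_0$ and $u_\alpha:=\tau y_\alpha$. Then
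$$n\Delta\sim\sum u_\alpha D_\alpha\quad\text{and}\quad|nx_\alpha-u_\alpha|<\tau\delta.$$
Since $\delta$ is small, all $u_\alpha$ are non-negative, $u_\alpha=n$ if $x_\alpha=1$, and $u_\alpha\ge\lf(n+1)x_\alpha\rf$ if $x_\alpha<1$. Therefore
$$\sum u_\alpha D_\alpha\ge\sum_{k\le s}\min\{n,\lf(n+1)b_k\rf\}P_k+\sum_j\lf(n+1)v_j\rf G_j.$$
To finish, observe that
\[
\sum_j\lf(n+1)v_j\rf G_j\ge\sum_j\sum_{k>s}\lf(n+1)b_k\rf a_{kj}G_j\sim\sum_{k>s}\lf(n+1)b_k\rf P_k.\qedhere
\]
\end{proof}

\section{Non-vanishing for generalized pairs with a bounded klt complement}\label{sec:nv}

\subsection{Limits of bounded sequences}

Fix a non-principal ultrafilter on $\Zz_{>0}$. A statement holds for \emph{almost all} $i$ if it holds on a member of the ultrafilter. Limits of bounded sequences of real numbers are taken along the ultrafilter. The ultrapower $\Kk$ of $\Cc$ is algebraically closed and has the cardinality of $\Cc$, so it is abstractly isomorphic to $\Cc$.

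Let $H$ be a scheme of finite type over $\Cc$. A sequence of closed points $h_i\in H$ defines a point $h\in H(\Kk)$: almost all $h_i$ lie in one affine chart, and we take their coordinates. A regular function on the chart vanishes at $h$ if and only if it vanishes at almost all $h_i$. So if $H_0\subseteq H$ is the closure of the image of $h$, then every dense open subset of $H_0$ contains almost all $h_i$.

Subvarieties of $\Pp^e$ of bounded degree lie in finitely many components of the Hilbert scheme. Hence a sequence of normal varieties $X_i\subseteq\Pp^e$ of bounded degree has a limit $X_\infty\subseteq\Pp^e_\Kk$. Call a sequence of integral Weil divisors $D_i$ on $X_i$ \emph{bounded} if the degrees of their positive and negative parts have a common bound for almost all $i$. Taking the limits of the components defines a Weil divisor $\lim D_i$ on $X_\infty$. This operation is additive, and it preserves degrees and effectivity.

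Given finitely many bounded sequences, take $H$ to be a product of Hilbert schemes. Then $X_\infty$, with the limit divisors, is a geometric generic fiber of a family over a variety $H_0$. Almost all $X_i$, with their divisors, are fibers over any prescribed dense open subset of $H_0$. In particular, $X_\infty$ is a normal variety, and a limit of prime divisors is prime.

\begin{lem}\label{lem:limit}
In this setting the following hold.
\begin{enumerate}
\item If $D_i$ is bounded, then $h^0(X_\infty,\lim D_i)=h^0(X_i,D_i)$ for almost all $i$.
\item Let $(X_i,\Theta_i)$ be klt pairs with $l(K_{X_i}+\Theta_i)\sim0$ for a fixed $l$, and with $l\Theta_i$ bounded. Put $\Theta:=\frac1l\lim l\Theta_i$. Then $l(K_{X_\infty}+\Theta)\sim0$ and $(X_\infty,\Theta)$ is klt.
\end{enumerate}
\end{lem}
\begin{proof}
Over a dense open subset of $H_0$, the divisorial sheaf on the total space is flat, restricts to the corresponding divisorial sheaf on each fiber, and has constant $h^0$ on the fibers. This proves (1). The same argument with a relative canonical divisor shows that $l(K_{X_\infty}+\Theta)$ has a nonzero section. It has degree zero, so it is principal. Finally, a log resolution of the generic fiber spreads out to log resolutions of the fibers over a dense open subset, with the same discrepancies.
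\end{proof}

\subsection{Proof of Theorem \ref{thm:nv}}

\begin{proof}
Suppose that the theorem fails. Then for each $i$ there are $X_i,B_i,\Delta_i,\bM_i$ as in the statement such that
\begin{equation}\label{eq:counter}
|n\Delta_i-\lf(n+1)B_i\rf|=\emptyset\quad\text{for all positive multiples $n<i$ of $p$.}
\end{equation}

\textbf{Step 1.} We construct a limit variety to which Proposition \ref{prop:one} applies.

Since $\Delta_i$ is klt of index $p$, its log discrepancies are at least $\frac1p$. Let $X_i'$ be the result of a $-K_{X_i}$-MMP. Then $-K_{X_i'}$ is nef and big. Also $X_i'$ is $\frac1p$-lc, because the pushforward of $\Delta_i$ is crepant. By the remark after Theorem \ref{thm:bab}, the system $|-lK_{X_i'}|$ is free for some $l\ge2$ independent of $i$. It defines a generically finite morphism.

Divide a general member of this system by $l$ and take the crepant transform, using Lemma \ref{lem:mmp} with zero nef part. This gives a klt pair $(X_i,\Theta_i)$ with $l(K_{X_i}+\Theta_i)\sim0$ and
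$$h^0(X_i,kl\Theta_i)=h^0(X_i',-klK_{X_i'})\ge\binom{k+d}{d}\quad\text{for all }k\ge1.$$
The average of $\Theta_i$ and a boundary exhibiting $X_i$ as of Fano type is $\frac1{2l}$-lc, and its anti-log canonical divisor is nef and big. So the $X_i$ are bounded by Theorem \ref{thm:bab}.

Embed the $X_i$ in a fixed $\Pp^e$ with bounded degree and with $\deg(-K_{X_i})\le c$ for a constant $c$. The trace of $\bM_i$ on $X_i$ has non-negative degree, so $B_i$, $\Delta_i$ and $\Theta_i$ all have degree at most $c$. Let $X_\infty$ be the limit variety, and put $\Delta:=\frac1p\lim p\Delta_i$ and $\Theta:=\frac1l\lim l\Theta_i$.

By Lemma \ref{lem:limit}, the pair $(X_\infty,\Theta)$ is klt, $K_{X_\infty}+\Theta\sim_\Qq0$, and $h^0(X_\infty,kl\Theta)\ge\binom{k+d}{d}$ for all $k$. So a small $\Qq$-factorialization of $X_\infty$ is of Fano type by (F1). Small modifications do not change $\Cl$ or $\Eff$. Hence $\Cl(X_\infty)$ and $\Eff(X_\infty)$ are finitely generated by Lemma \ref{lem:fg}.

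\smallskip

\textbf{Step 2.} We take the limit of the boundaries.

Write $B_i=\sum_kb_{ik}P_{ik}$ with distinct prime divisors $P_{ik}$ and $1>b_{i1}\ge b_{i2}\ge\cdots$, padding the sequence of coefficients with zeros. Then $b_{ik}\le c/k$. Put $b_k:=\lim_ib_{ik}$. If $b_k>0$, then $\deg P_{ik}\le2c/b_k$ for almost all $i$, and we put $P_k:=\lim_iP_{ik}$. From now on, sums involving $P_k$ run over the indices with $b_k>0$.

Fix a positive integer $m$. Only the indices $k\le cm$ contribute to $\lf mB_i\rf$. For each of them, $\lf mb_{ik}\rf$ takes a single value $c_k(m)$ for almost all $i$, and this value is zero if $b_k=0$. Thus
\begin{equation}\label{eq:floor}
\lim_i\,\lf mB_i\rf=\sum_kc_k(m)P_k,\qquad mb_k-1\le c_k(m)\le\min\{m-1,\lf mb_k\rf\},
\end{equation}
where $c_k(m)=0$ for $k>cm$.

Let $r:=r(d,pm)$. By Remark \ref{rem:birkar}, each $X_i$ carries a CY divisor $\ge\lf B_i\rf_m$ of index $r$. So the divisors $r\Delta_i-\frac rm\lf mB_i\rf$, which form a bounded sequence, have nonzero sections. By Lemma \ref{lem:limit}(1) and \eqref{eq:floor}, the class of $\Delta-\sum_{k\le s}(b_k-\frac1m)P_k$ lies in $\Eff(X_\infty)_\Rr$ for every $s$. This cone is closed. Letting $m\to\infty$, we find that it contains the class of $\Delta-\sum_{k\le s}b_kP_k$.

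\smallskip

\textbf{Step 3.} We return to the $X_i$.

Proposition \ref{prop:one}, together with \eqref{eq:floor} for $m=n+1$, gives a positive multiple $n$ of $p$ such that $n\Delta-\lim_i\lf(n+1)B_i\rf$ has a nonzero section. By Lemma \ref{lem:limit}(1), so does $n\Delta_i-\lf(n+1)B_i\rf$ for almost all $i$, and in particular for some $i>n$. This contradicts \eqref{eq:counter}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
We use induction on $d$, starting from $N(0,p)=p+1$. For $d\ge1$, define in turn
\begin{align*}
N_1&:=N(d-1,p),& m&:=N_1!,\\
N_2&:=N(d-1,r(d,pm)),& m'&:=m\cdot N_2!,\\
r&:=r(d,pm'),& N&:=\max\{N_1,N_2,N'(d,r)\}.
\end{align*}
We show that $N(d,p):=N$ works. We may assume that $\dim X=d$.

First we make some reductions. Shrink $Z$ and replace $B$ by its klt $\Rr$-complement. Then replace $z$ by a closed point of its closure; any neighborhood of the new point contains the old one. Replace $X$ by a small $\Qq$-factorialization. Write $K_X+B+\bM_X=\sum a_j\operatorname{div}(f_j)$ with $a_j\in\Rr$. The conditions
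$$K_X+B'+\bM_X=\sum a_j'\operatorname{div}(f_j),\qquad B'\ge\lf B\rf_{N!},\qquad\Supp B'\subseteq\Supp B$$
on $(B',(a_j'))$ define a rational polyhedron containing $(B,(a_j))$. A nearby rational point of it gives a klt CY divisor $B'$. By Lemma \ref{lem:push} we may replace $B$ by $B'$. So we may assume that $B$ is a klt CY divisor with rational coefficients.

\smallskip

\noindent\textbf{Case 1.} \emph{$B-\lf B\rf_m$ is not big.}

Proposition \ref{prop:fib}(1) gives an $n$-complement of $B$ with $p\mid n$ and $n<N_2$.

\smallskip

\noindent\textbf{Case 2.} \emph{$B-\lf B\rf_m$ is big, and some CY divisor $\ge\lf B\rf_m$ is not lc.}

Lemma \ref{lem:plt}, with $D=\lf B\rf_m$, gives a model $Y\to X$ and a plt divisor $\Gamma$ on $Y$. By Proposition \ref{prop:ext}, $\Gamma$ has an $n$-complement with $p\mid n$ and $n<N_1$. Since $n+1\mid m$, its pushforward is an $n$-complement of $B$ by Lemma \ref{lem:push}.

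\smallskip

If neither case holds, then
\begin{equation}\label{eq:alllc}
\text{every CY divisor $\ge\lf B\rf_m$ on $X$ is lc.}
\end{equation}
This forces $Z$ to be a point. Otherwise we could add to $B$ a large multiple of the pullback of an effective principal divisor through $z$. By Remark \ref{rem:birkar}, there is an lc CY divisor $\Delta\ge\lf B\rf_{m'}$ of index $r$.

\smallskip

\noindent\textbf{Case 3.} \emph{\eqref{eq:alllc} holds and $\Delta$ is not klt.}

Let $Y\to X$ be a $\Qq$-factorial dlt modification of $\Delta$, and let $C$ be the crepant transform of $\Delta$. Then $\lf C\rf\neq0$, and $Y$ is of Fano type by (F4). Any CY divisor $\ge\lf C\rf_m$ on $Y$ has pushforward $\ge\lf\Delta\rf_m\ge\lf B\rf_m$, so it is lc by \eqref{eq:alllc}.

It follows that $C-\lf C\rf_m$ is not big. Otherwise it would be $\Qq$-linearly equivalent to an effective divisor $D$ containing a component of $\lf C\rf$, and the CY divisor $\lf C\rf_m+D$ would not be lc. So Proposition \ref{prop:fib}(2) gives an $n$-complement of $C$ with $p\mid n$ and $n<N_2$. Since $n+1\mid m'$, its pushforward is an $n$-complement of $B$ by Lemma \ref{lem:push}.

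\smallskip

\noindent\textbf{Case 4.} \emph{\eqref{eq:alllc} holds and $\Delta$ is klt.}

By Theorem \ref{thm:nv}, there are a positive multiple $n<N'(d,r)$ of $r$ and a divisor $D\in|n\Delta-\lf(n+1)B\rf|$. Then
$$B^+:=\frac1n\big(\lf(n+1)B\rf+D\big)$$
is a CY divisor of index $n$ with $nB^+\ge\lf(n+1)B\rf$. Since $m\mid n$, we have $B^+\ge\lf B\rf_n\ge\lf B\rf_m$. So $B^+$ is lc by \eqref{eq:alllc}, and it is an $n$-complement of $B$.
\end{proof}

\begin{rem}
The more technical form \cite[Theorem 8.1]{CHHX25} follows as well. To make all indices divisible by a given integer $I$, replace $p$ by $pI$, and let $\mathcal N$ be the resulting finite set of indices. By Lemma \ref{lem:round}(2), it is enough that a klt $\Rr$-complement exists for some boundary that is $\ge\lf B\rf_{n+1}$ for all $n\in\mathcal N$. The approximation $B_{\mathcal N\_\Phi}$ used there is such a boundary.
\end{rem}

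\end{document}
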